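\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\rd}{\,\textnormal{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nablaS}{\nabla_{\!S}}
\newcommand{\lamin}{\lambda_-}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\supp}{supp}
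\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Critical thresholds at arbitrary amplitude]{Critical thresholds for Euler alignment\\ at arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mono-kinetic Euler alignment system in $n\geq2$ dimensions. The known conditions for its global regularity bound the symmetric gradient of the initial velocity from below and the velocity fluctuations from above. We ask when the lower bound is enough by itself, and answer in two steps. (i) The exact threshold. For kernels $\phi$ which decay slowly enough, we find an explicit $k_\phi>0$ such that the condition $\lamin(\nablaS\bu_0)\geq\tau h*\rho_0$ secures global regularity for all data if and only if $h\geq k_\phi$. There is no restriction on the size of the velocity, its gradient or its vorticity, and no thickness is assumed. Thickness, when available, lowers the threshold and can admit negative slopes. (ii) The role of the tail. For the Cucker--Smale kernels $(1+r^2)^{-\theta/2}$, a threshold of the form $\kappa\tau\phi*\rho_0$ exists if $\theta\leq2/3$, and does not exist if $\theta>1$.
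\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of main results}
This paper deals with global regularity for the mono-kinetic Euler alignment system
\begin{equation}\label{eq:EA}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot(\rho\bu)=0,\\
&\bu_t+\bu\cdot\nabla\bu=\tau\int\phi(|\x-\y|)\big(\bu(t,\y)-\bu(t,\x)\big)\rho(t,\y)\rd\y,
\end{aligned}\right.\qquad \x\in\RR^n.
\end{equation}
It describes a large crowd of Cucker--Smale agents \cite{CS2007,HT2008} with communication kernel $\phi$ and coupling strength $\tau>0$. The initial density $\rho_0\in L^1_+$ has compact support and mass $m_0>0$. The initial velocity $\bu_0\in C^1(\RR^n)$ has a bounded gradient and may grow linearly. A solution is \emph{strong} if $\bu$ is $C^1$, $\nabla\bu$ is bounded locally in time, and $\rho$ is carried by the flow of $\bu$.

In one dimension, strong solutions are global exactly when $u_0'+\tau\phi*\rho_0\geq0$ \cite{CCTT2016}. This one-sided condition does not limit the amplitude of the data. In $n$ dimensions, following the planar results of \cite{TT2014,HT2017}, Tadmor \cite[Theorems 1.3 and 4.1]{Tad2025} proved global regularity under three conditions:
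\begin{subequations}
\begin{align}
&\text{uniform thickness:}&&\phi*\rho(t,\cdot)\geq c_*>0,\label{eq:T1}\\
&\text{small fluctuations:}&&8m_0|\phi'|_\infty\,\delta u_0<\tau c_*^2,\label{eq:T2}\\
&\text{threshold:}&&\lamin(\nablaS\bu_0)+\tau\phi*\rho_0\geq\tfrac12\tau c_*.\label{eq:T3}
\end{align}
\end{subequations}
Our goal is to dispense with \eqref{eq:T1} and \eqref{eq:T2} without putting any other upper bound in their place. There are two stages.\newline
(i) For slowly varying kernels we find the best threshold which is valid at all amplitudes.\newline
(ii) We examine how fast the kernel may decay before such thresholds cease to exist.

\smallskip\noindent
{\bf Notations}. $M_S$ is the symmetric part of a matrix $M$, $\|M\|$ is its operator norm, and $\lamin$ is the least eigenvalue. We write $\nablaS\bu=(\nabla\bu)_S$, $(\y\otimes\z)\w=\langle\z,\w\rangle\y$ and $\langle r\rangle=(1+r^2)^{1/2}$. The fluctuation $\delta u_0$ is the diameter of $\bu_0(\supp\rho_0)$. Functions of $r$ are identified with radial functions on $\RR^n$.

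\subsection{Slowly varying kernels and thickness}
The following is assumed throughout.
\begin{assumption}[{\bf Decay exponent}]
The kernel is positive, $\phi(|\cdot|)\in C^2(\RR^n)$, and for some $\theta>0$,
\begin{equation}\label{eq:slow}
0\leq-r\phi'(r)\leq\theta\phi(r),\qquad r>0.
\end{equation}
\end{assumption}
Thus $\phi(r)\leq\phi(s)\leq(r/s)^\theta\phi(r)$ for $s\leq r$. We set $\phi_\infty:=\lim_{r\to\infty}\phi(r)$. The model case is the Cucker--Smale kernel $\langle r\rangle^{-\theta}$, which also satisfies $r^2|\phi''|\leq\theta(1+\theta)\phi$. Our threshold involves the kernel
\begin{equation}\label{eq:k}
k_\phi:=\frac12\Big(\sqrt{\phi^2+\psi^2}-\phi\Big),\qquad \psi(r):=r\int_r^\infty\frac{|\phi'(s)|}{\sqrt{s^2-r^2}}\rd s.
\end{equation}
By \eqref{eq:slow}, $\psi\leq\frac\pi2\theta\phi$, and hence $k_\phi\leq\min\{\frac\pi4\theta,\frac{\pi^2}{16}\theta^2\}\phi$.

We measure thickness along particle paths. Let $c_*(\x)\geq0$ be the infimum of $\phi*\rho$ on the path issued from $\x$, taken over the lifespan of the strong solution. Any lower bound may be substituted for $c_*(\x)$ below: zero, or $m_0\phi_\infty$, or the constant in \eqref{eq:T1}. When $\theta\leq1$ one may also use $m_0\phi(D_\infty(\x))$, where $D_\infty(\x)$ is the diameter bound of \cite{HL2009} for the set $\supp\rho_0\cup\{\x\}$.

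\subsection{The exact threshold}
\begin{theorem}[{\bf Global strong solutions of arbitrary amplitude}]\label{thm:main}
For each $\delta\in(0,1)$ there exist $\theta_0(\delta)\in(0,\delta)$ and $\Lambda_0(\delta)$ with the following property. Let $\phi$ satisfy \eqref{eq:slow} and $r^2|\phi''|\leq\theta\phi$ with $\theta\leq\theta_0$, and assume the threshold condition
\begin{equation}\label{eq:CT}
\lamin(\nablaS\bu_0)(\x)+(1-\delta)\tau c_*(\x)\geq\tau k_\phi*\rho_0(\x),\qquad\x\in\RR^n.
\end{equation}
Then \eqref{eq:EA} has a global strong solution, and for all $t>0$,
\[
\lamin(\nablaS\bu)+\tau\phi*\rho\geq\frac\delta2\tau\phi*\rho,\qquad\|\nabla\bu\|\leq\frac{\Lambda_0}t.
\]
\end{theorem}
The constants do not depend on $n$, $\tau$ or the data. The next result holds for every $\theta$.

\begin{theorem}[{\bf Breakdown below the threshold}]\label{thm:sharp}
Let $n\geq2$. Let $h$ be a bounded continuous function on $[0,\infty)$ such that $h(r_0)<k_{\phi-\phi_\infty}(r_0)-\phi_\infty$ for some $r_0>0$. Then there are smooth data with
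\begin{equation}\label{eq:h}
\lamin(\nablaS\bu_0)\geq\tau h*\rho_0\quad\text{on }\RR^n
\end{equation}
whose strong solution has a finite lifespan.
\end{theorem}

\begin{corollary}[{\bf Optimality}]\label{cor}
Let $n\geq2$ and let $\phi$, $\delta$ be as in Theorem \ref{thm:main}.\newline
{\rm(i)} Suppose $\phi_\infty=0$ and $h$ is bounded and continuous. Then \eqref{eq:h} secures global regularity for all data if and only if $h\geq k_\phi$ on $(0,\infty)$.\newline
{\rm(ii)} If $\phi*\rho_0\leq(\frac32-2\delta)c_*$, then \eqref{eq:T1} and \eqref{eq:T3} secure global regularity without \eqref{eq:T2}. The number $\frac32$ cannot be increased: whenever $\phi(0)>\frac32\phi_\infty>0$, some data satisfying \eqref{eq:T1} and \eqref{eq:T3} with $c_*=m_0\phi_\infty$ break down.
\end{corollary}
Part (i) is immediate from the two theorems. In (ii), condition \eqref{eq:T3} gives $\lamin(\nablaS\bu_0)\geq-(1-2\delta)\tau c_*$, while $k_\phi*\rho_0\leq\theta^2c_*\leq\delta c_*$, so \eqref{eq:CT} holds. The last claim is Theorem \ref{thm:sharp} with $h=\frac12\phi_\infty-\phi$ and $r_0$ small.

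For $\phi=\langle r\rangle^{-\theta}$ one computes $\psi=\gamma_\theta\, r\langle r\rangle^{-1-\theta}$, where $\gamma_\theta=\sqrt\pi\,\Gamma(\frac{1+\theta}2)/\Gamma(\frac\theta2)$. Hence for small $\theta$ and $n\geq2$, the condition
\begin{equation}\label{eq:kappa}
\lamin(\nablaS\bu_0)\geq\kappa\,\tau\phi*\rho_0\quad\text{on }\RR^n
\end{equation}
secures global regularity for all data exactly when $\kappa\geq\frac12\big(\sqrt{1+\gamma_\theta^2}-1\big)\sim\pi^2\theta^2/16$. In one dimension the corresponding value is $-1$.

\begin{remark}[{\bf Where does $k_\phi$ come from?}]
Let $\phi_\infty=0$. Suppose that a unit mass at distance $r$ from $\x$ departs very fast, at a right angle to the line joining it to $\x$. Its communication with $\x$ is lost almost at once, but it changes $\nablaS\bu(\x)$ by a finite impulse which does not depend on its speed,
\[
\tau\begin{bmatrix}\phi(r)&\frac12\psi(r)\\ \frac12\psi(r)&0\end{bmatrix}.
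\]
A mass receding on a line delivers only the entry $\tau\phi$, which accounts for the threshold of \cite{CCTT2016}. For $n\geq2$ the impulse has the negative eigenvalue $-\tau k_\phi$. In particular, even strictly expanding data can break down.
\end{remark}

\subsection{Heavy tails and thin tails}
Next we ask for which exponents a threshold \eqref{eq:kappa} exists at all.

\begin{theorem}[{\bf A threshold for $\theta\leq2/3$}]\label{thm:heavy}
There is an absolute constant $\kappa$ such that if $\phi$ satisfies \eqref{eq:slow} with $\theta\leq\frac23$ and the data satisfy \eqref{eq:kappa}, then \eqref{eq:EA} has a global strong solution, and
\[
\lamin(\nablaS\bu)+\tau\phi*\rho\geq\frac12\tau\phi*\rho,\qquad\|\nabla\bu\|\leq\frac1t.
\]
\end{theorem}

\begin{theorem}[{\bf No threshold for $\theta>1$}]\label{thm:thin}
Let $n\geq2$ and $\phi=\langle r\rangle^{-\theta}$ with $\theta>1$. For every $\kappa$ there are smooth data satisfying \eqref{eq:kappa} whose strong solution has a finite lifespan.
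\end{theorem}

We expect the transition to occur at the heavy-tail exponent $\theta=1$, but we have not settled the range $\frac23<\theta\leq1$. We also do not compute $\theta_0$, or the constant $\kappa$ of Theorem \ref{thm:heavy}.

\begin{remark}[{\bf Relation to earlier thresholds}]
The results of \cite{TT2014,HT2017,Tad2025} restrict $\delta u_0$, and the multi-dimensional global result of \cite{CCT2026} assumes a large coupling. Flows with special geometry are treated in \cite{LS2022} (uni-directional) and \cite{Tan2021} (radial). Theorems \ref{thm:main} and \ref{thm:heavy} need neither an upper bound nor a symmetry. They do not contain the theorem of \cite{Tad2025}, which covers general symmetric kernels and, at small amplitude, can allow more negative slopes. Theorems \ref{thm:sharp} and \ref{thm:thin} show that both features are lost at large amplitude.

The breakdown criteria of \cite{CT2026} rely on strong initial compression, whereas Theorem \ref{thm:thin}, and Theorem \ref{thm:sharp} when $\phi_\infty=0$, produce breakdown from expanding data. The use of expansion to obtain global solutions with $\nabla\bu=O(1/t)$ goes back to Serre and Grassin \cite{Ser1997,Gra1998} for gases of small density. There the flow stays close to free transport. Here heavy-tailed alignment eventually stops the expansion, and the transition between the two regimes has to be controlled.
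\end{remark}

\section{Lagrangian formulation}\label{sec:lag}
Replacing $\rho_0$ by $\tau\rho_0$, we take $\tau=1$ from now on.

\subsection{Particle paths and their variations}
As in \cite{Les2020,CCT2026,CT2026}, we work with the paths
\begin{equation}\label{eq:X}
\ddot X(t,\x)=-\int\phi(r)V\rho_0(\textnormal{d}\y),\qquad X(0,\x)=\x,\quad\dot X(0,\x)=\bu_0(\x),
\end{equation}
where $Z:=X(t,\x)-X(t,\y)$, $V:=\dot Z$ and $r:=|Z|$. For any compactly supported finite measure $\rho_0\geq0$, the paths issued from $\supp\rho_0$ exist globally, are unique, and their velocities obey the maximum principle \cite[Theorem 1.1]{CCT2026}. Given these paths, \eqref{eq:X} is an ODE for each $\x\in\RR^n$, and its solution is $C^1$ in $\x$. A \emph{variation} $\xi=(\nabla_\x X)\xi_0$, $\xi_0\neq0$, satisfies
\begin{equation}\label{eq:xi}
\ddot\xi+a\dot\xi=R\xi,\qquad a:=\int\phi(r)\rho_0(\textnormal{d}\y),\qquad R:=-\int V\otimes\nabla\phi(Z)\,\rho_0(\textnormal{d}\y).
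\end{equation}
Here $a$ is the value of $\phi*\rho$ on the path. We shall use the identity which underlies \cite{CCTT2016,HT2017,Tad2025},
\begin{equation}\label{eq:trace}
\dot a=-\trace R.
\end{equation}

Strong solutions exist locally. Indeed, $|\dot X|\leq C(1+|\x|)$, so for a short time $r\geq|\x|/2$ for all large $\x$. Since $|\phi'(r)|\leq C/(1+r)$, the matrix $R$ is then bounded uniformly in $\x$. Hence $\|\nabla_\x X-\II\|\leq\frac12$ for a short time, and $\bu=\dot X\circ X^{-1}$ defines a strong solution. This time depends only on bounds for $\nabla\bu_0$, for $\supp\rho_0$, and for $\bu_0$ on that support. The solution therefore continues as long as $\nabla\bu$ stays bounded.

Along a strong solution we have $\dot\xi=(\nabla\bu)\xi$, so variations never vanish. Put $\w:=\xi/|\xi|$. The stretching rate $\sigma:=\langle\dot\xi,\xi\rangle/|\xi|^2=\langle(\nablaS\bu)\w,\w\rangle$ satisfies
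\begin{equation}\label{eq:sigma}
\dot\sigma=|\dot\w|^2-\sigma(\sigma+a)+\langle R\w,\w\rangle.
\end{equation}
Both existence proofs start from the a priori assumption
\begin{equation}\label{eq:B}
t\|\nabla\bu\|\leq\Lambda,\qquad\lamin(\nablaS\bu)\geq-\phi*\rho\qquad\text{on }[0,T]\times\RR^n.
\end{equation}

\begin{lemma}[{\bf Continuation}]\label{lem:cont}
Let $\Lambda'<\Lambda$ and $\eps\in(0,1)$. Suppose that the bounds
\begin{equation}\label{eq:B'}
t\|\nabla\bu\|\leq\Lambda',\qquad\lamin(\nablaS\bu)\geq-(1-\eps)\phi*\rho
\end{equation}
hold at $t=0$, and hold on $[0,T]$ whenever \eqref{eq:B} does. Then the solution is global and satisfies \eqref{eq:B'}.
\end{lemma}
\begin{proof}
On a compact part of the lifespan we have $\|\nabla\bu\|\leq L$, and so $\|R\|,|\dot a|\leq\theta La$. The matrix $M=\nabla\bu$ obeys $\dot M=-M^2-aM+R$ along paths, so $\sup_\x\|\nabla\bu\|$ is continuous in time. By \eqref{eq:sigma}, $\frac{\textnormal d}{\textnormal dt}(\sigma/a)\geq-2\theta L$ whenever $-1\leq\sigma/a\leq0$. Thus \eqref{eq:B'} at one time implies \eqref{eq:B} slightly beyond it, uniformly in $\x$. It follows that \eqref{eq:B'} holds on the whole lifespan, which is therefore infinite.
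\end{proof}

\subsection{The initial layer}\label{sec:layer}
Assume \eqref{eq:B} with $\Lambda\geq1$ and $\vartheta:=\theta\Lambda\leq\frac34$, and fix $\x$. Here and in \S\ref{sec:exist}, constants $C$ depend only on $\Lambda$. Since $t|V|\leq\Lambda r$, every matrix $B$ satisfies
\begin{equation}\label{eq:R}
|\trace(BR)|\leq\vartheta\|B\|\frac at;\qquad\text{in particular}\quad\|R\|,\ |\dot a|\leq\vartheta\frac at.
\end{equation}
The natural clock on the path is
\[
b(t):=t\,a(t).
\]
By \eqref{eq:R}, $t\dot b\geq b/4$. So $b$ increases, and
\begin{equation}\label{eq:b}
\int_0^ta\rd s\leq4b(t),\qquad\int_0^tb^{1/4}\frac{\rd s}s\leq16\,b(t)^{1/4}.
\end{equation}

For $\z\neq0$, \eqref{eq:slow} gives $\phi(|\z-sZ|)\leq\phi(|\z|)\max\{1,|1-sr/|\z||^{-3/4}\}$, and the integral of the last factor over $0\leq s\leq1$ is at most $7$. Hence the average of $\phi*\rho$ over any segment ending at $X(t,\x)$ is at most $7a$. The gradient of the alignment force is $R-(\phi*\rho)\nabla\bu$, and its norm is at most $2\Lambda\,\phi*\rho/t$. Integrating this bound and the second bound in \eqref{eq:B} over the segment between two particles, we obtain
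\begin{equation}\label{eq:pair}
|\dot V|\leq14\Lambda\frac{ar}t,\qquad\dot r\geq-7ar,\qquad\text{and hence}\quad\dot a\leq7a^2.
\end{equation}
Let $b_0>0$ be small. The \emph{initial layer} is the interval $[0,T_0]$, where $T_0:=\max\{t\leq T:b(t)\leq b_0\}$. If $e^{28b_0}\leq2$, then \eqref{eq:b} and \eqref{eq:pair} give
\begin{equation}\label{eq:almost}
a(t)\leq2a(s),\qquad r(s)\leq2r(t),\qquad0\leq s\leq t\leq T_0.
\end{equation}
In this layer, every other particle moves relative to $\x$ almost along an \emph{outgoing} ray, whatever its speed.

\begin{lemma}[{\bf Outgoing rays}]\label{lem:ray}
Let $b_0$ be small enough, depending only on $\Lambda$. For $\y\neq\x$ put $Z_0=\x-\y$ and $r_0=|Z_0|$. There is a vector $W$ with $\langle W,Z_0\rangle\geq0$, measurable and locally bounded in $\y$, such that $Z^\flat:=Z_0+tW$ and $r^\flat:=|Z^\flat|$ satisfy
\begin{equation}\label{eq:ray}
|Z-Z^\flat|+t|V-W|\leq Cb^{1/4}r^\flat\leq\tfrac1{10}r^\flat,\qquad0\leq t\leq T_0.
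\end{equation}
\end{lemma}
\begin{proof}
Since $\frac{\textnormal d}{\textnormal dt}(Z-tV)=-t\dot V$, the bounds \eqref{eq:b}--\eqref{eq:almost} yield
\begin{equation}\label{eq:ray1}
|Z-Z_0-tV|\leq Cb\,r,\qquad\text{and so}\quad r\leq2(r_0+t|V|).
\end{equation}
Let $t_1\leq T_0$ be the first time at which $t|V|=r_0$, with $t_1=T_0$ if there is none. Set $W_1=V(t_1)$ and $b_1=b(t_1)$.

For $t\leq s\leq t_1$ we have $r(s)\leq4r_0$ and $a(s)\leq\min\{2a(t),1/s\}\leq(2a(t)/s)^{1/2}$. Integrating \eqref{eq:pair} over $[t,t_1]$ gives $t|V-W_1|\leq Cb^{1/2}r_0$. For $t>t_1$ we have $r_0\leq t|W_1|$, hence $|\dot V|\leq Ca(|W_1|+|V-W_1|)$, and Gronwall's lemma gives $|V-W_1|\leq Cb|W_1|$. Together with \eqref{eq:ray1},
\begin{equation}\label{eq:ray2}
|Z-Z_0-tW_1|+t|V-W_1|\leq Cb^{1/2}(r_0+t|W_1|),\qquad t\leq T_0.
\end{equation}

At the time $s=b_1^{1/4}t_1$ we have $s\langle V,Z\rangle\geq-Cb_1r_0^2$ by \eqref{eq:pair}, and $s^2|W_1|^2\leq b_1^{1/2}r_0^2$. Thus \eqref{eq:ray2} implies $s\langle W_1,Z_0\rangle\geq-Cb_1^{1/2}r_0^2$. Let $W$ be the point nearest to $W_1$ in the half-space $\langle\,\cdot\,,Z_0\rangle\geq0$. Then
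\[
t|W-W_1|\leq Cb_1^{1/4}\frac t{t_1}r_0\leq Cb^{1/4}(r_0+t|W_1|).
\]
The last step uses $b_1t/t_1=ta(t_1)\leq2b$ when $t\leq t_1$, and $r_0=t_1|W_1|$ when $t>t_1$. Finally, for small $b_0$ we have $r_0+t|W_1|\leq2(r_0+t|W|)\leq3r^\flat$, and \eqref{eq:ray} follows.
\end{proof}

\section{Existence of strong solutions}\label{sec:exist}

\subsection{The exact threshold}
\emph{Proof of Theorem \ref{thm:main}.} We verify the hypothesis of Lemma \ref{lem:cont} in four steps.

\smallskip\noindent
{\bf Step 1}. A lower bound on the stretching rate controls the full gradient. Suppose that on $(0,T]$ the clock $b$ increases, $\|R\|\leq a/t$, and a variation satisfies
\begin{equation}\label{eq:goal}
\sigma\geq-(1-\tfrac\delta2)a.
\end{equation}
We claim that $y:=t|\dot\xi|/|\xi|\leq\Lambda_0$, where $\Lambda_0$ depends only on $\delta$.

Consider first a time at which $b\leq4/\delta$, and rescale it to $t=1$. On $[\frac12,1]$ we then have $a\leq8/\delta$ and $\|R\|\leq16/\delta$. If $|\dot\xi(1)|=1$ and $|\xi(1)|\leq s^2$, then \eqref{eq:xi} gives
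\[
\xi(1-s)=-s\dot\xi(1)+O(s^2),\qquad\dot\xi(1-s)=\dot\xi(1)+O(s).
\]
So $\sigma(1-s)=-1/s+O(1)$, which contradicts \eqref{eq:goal} for a small $s=s(\delta)$. Hence $y\leq s(\delta)^{-2}$ as long as $b\leq4/\delta$. Once $b\geq4/\delta$,
\[
t\dot y\leq y(1-b-t\sigma)+b\leq b(1-\tfrac\delta4y).
\]
The claim follows with $\Lambda_0=\max\{s(\delta)^{-2},4/\delta\}$.

Now fix $\Lambda=2\Lambda_0$ and the corresponding $b_0$, require $\theta_0\Lambda\leq\delta b_0/10$, and assume \eqref{eq:B}. Since $c_*\leq\phi*\rho_0$, condition \eqref{eq:CT} gives \eqref{eq:goal} at $t=0$. It remains to prove \eqref{eq:goal} on $[0,T]$.

\smallskip\noindent
{\bf Step 2}. We integrate the forcing along an outgoing ray. Let $W\neq0$, $\bd=W/|W|$ and $P=Z_0-\langle Z_0,\bd\rangle\bd$, and set
\begin{equation}\label{eq:F}
\Psi(t):=P\int_{r^\flat}^\infty\frac{|\phi'(s)|}{\sqrt{s^2-|P|^2}}\rd s,\qquad F(t):=\phi(r^\flat)\,\bd\otimes\bd+(\bd\otimes\Psi)_S.
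\end{equation}
Because the ray is outgoing, $r^\flat$ increases and $\langle Z^\flat,\bd\rangle=\sqrt{(r^\flat)^2-|P|^2}$. Differentiation gives
\begin{equation}\label{eq:Fdot}
\dot F=\big(W\otimes\nabla\phi(Z^\flat)\big)_S.
\end{equation}
Moreover $\Psi\perp\bd$, and $|\Psi|\leq\psi(r^\flat)$ since $|P|\leq r^\flat$. The non-zero eigenvalues of $F$ are among $\frac12(\phi\pm\sqrt{\phi^2+|\Psi|^2})$, so $F(0)+k_\phi(r_0)\II\geq0$. Define
\[
g(t):=\frac{\phi(r^\flat)}{\phi(r_0)}\big(F(0)+k_\phi(r_0)\II\big)-F(t),
\]
and put $g\equiv k_\phi(r_0)\II$ if $W=0$. The first term of $g$ is non-increasing, and the multiples of $\bd\otimes\bd$ in the two terms cancel. Therefore
\[
g(0)=k_\phi(r_0)\II,\qquad\|g\|\leq4\theta\phi(r^\flat),\qquad\dot g\leq-\big(W\otimes\nabla\phi(Z^\flat)\big)_S.
\]
We take $W$ from Lemma \ref{lem:ray}. Since $|\nabla\phi|\leq\theta\phi/r$, $\|\nabla^2\phi\|\leq\theta\phi/r^2$ and $t|W|\leq r^\flat$, the bound \eqref{eq:ray} gives
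\[
\|V\otimes\nabla\phi(Z)-W\otimes\nabla\phi(Z^\flat)\|\leq C\theta\phi(r)\frac{b^{1/4}}t.
\]
Hence the symmetric matrix $G:=\int g\,\rho_0(\y)\rd\y$ satisfies, in the initial layer,
\begin{equation}\label{eq:G}
G(0)=(k_\phi*\rho_0)(\x)\,\II,\qquad\|G\|\leq C\theta a,\qquad\dot G\leq R_S+C\theta\frac{ab^{1/4}}t\,\II.
\end{equation}

\smallskip\noindent
{\bf Step 3}. We prove \eqref{eq:goal} in the initial layer. Let $\widetilde\sigma:=\sigma-\langle G\w,\w\rangle$. The threshold \eqref{eq:CT} says that $\widetilde\sigma(0)\geq-(1-\delta)c_*(\x)$. The direction $\w$ may rotate arbitrarily fast, but this does no harm, because $|\dot\w|^2-2\langle G\w,\dot\w\rangle\geq-\|G\|^2$. Thus \eqref{eq:sigma} and \eqref{eq:G} yield
\[
\dot{\widetilde\sigma}\geq-\|G\|^2-\sigma(\sigma+a)-C\theta\frac{ab^{1/4}}t.
\]
Whenever $\widetilde\sigma\leq0$ we have $-a\leq\sigma\leq C\theta a$, and so $\|G\|^2+\sigma(\sigma+a)\leq C\theta a^2\leq C\theta ab^{1/4}/t$. It follows that
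\[
\widetilde\sigma(t)\geq-(1-\delta)c_*(\x)-C\theta\int_0^ta(s)^{5/4}s^{-3/4}\rd s.
\]
Since $\vartheta\leq\frac1{10}$, \eqref{eq:R} gives $a(s)\leq(t/s)^{1/10}a(t)$, and the integral is at most $8a(t)b(t)^{1/4}$. This is the decisive point: the accumulated error is bounded by the \emph{current} thickness $a(t)$, which may be far smaller than $a(0)$. As $c_*(\x)\leq a(t)$, we conclude that $\sigma\geq-(1-\delta+C\theta)a$. This is \eqref{eq:goal}, provided $C\theta_0\leq\delta/2$.

\smallskip\noindent
{\bf Step 4}. After the initial layer we have $b\geq b_0$. By \eqref{eq:sigma} and \eqref{eq:R}, the ratio $\eta:=(\sigma+a)/a$ satisfies
\[
\dot\eta\geq a\Big(\eta(1-\eta)-\frac{2\vartheta}{b_0}\Big)\qquad\text{whenever }0\leq\eta\leq1.
\]
At $\eta=\delta/2$ the bracket is at least $\delta/4-\delta/5>0$. So $\eta\geq\delta/2$ persists, and \eqref{eq:goal} holds on $[0,T]$. \hfill$\square$

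\subsection{The range $\theta\leq2/3$}
Here $\theta$ is not small, and we construct an invariant region for $t\nabla\bu$. For a function $\ell(t)<1$ put $p=1-\ell$, $\zeta=t\dot\xi$ and
\[
q:=\langle\zeta-\ell\xi,\xi-\zeta\rangle=\tfrac14p^2|\xi|^2-\big|\zeta-(1-\tfrac p2)\xi\big|^2.
\]
The condition $q>0$ places $\zeta$ in the ball whose diameter joins $\ell\xi$ to $\xi$. These balls grow with $p$, and
\begin{equation}\label{eq:ball}
q\geq0,\quad p\leq2\qquad\Longrightarrow\qquad t|\dot\xi|\leq|\xi|,\quad t\sigma\geq\ell.
\end{equation}
Free transport of a monotone field satisfies $q\geq0$ with $\ell=0$; this is Minty's inequality for resolvents \cite{Min1962}. We shall inflate the ball as alignment sets in, following the profile
\[
\Pi(b):=2-2(1-b/7)_+^3,\qquad\text{for which}\quad0\leq\Pi'\leq\tfrac67,\quad\Pi(b)\leq\min\{2,\tfrac67b\}.
\]

\begin{lemma}[{\bf The barrier}]\label{lem:barrier}
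There exist $\eps\in(0,\frac16)$ and $\vartheta\in(\frac23,\frac34]$ such that for all $b>0$ and $\chi\in[0,1]$,
\begin{equation}\label{eq:barrier}
1-\chi(1-\beta-\mathcal P)-\vartheta(\tfrac12+S)>0,
\end{equation}
where $p=\Pi(b+\eps)$, $\beta=\Pi'(b+\eps)$, $\mathcal P=(p-1)(1-\frac pb)$ and $S=\big(\frac14+\chi\beta-\chi^2\beta(2-\beta)\big)^{1/2}$.
\end{lemma}
\begin{proof}
Let $Y=\frac12+\beta$ for $\beta\leq\frac16$, and $Y=\sqrt{6\beta}-2\beta$ for $\beta\geq\frac16$. Then $Y\leq\frac34$, and in the two cases $(1-\chi Y)^2-S^2$ equals, respectively,
\[
(1-\chi)\big(\tfrac34-(\tfrac14+3\beta)\chi\big)\qquad\text{and}\qquad\tfrac13\big(\tfrac32-(2Y+\beta)\chi\big)^2.
\]
So $S\leq1-\chi Y$. With $H:=1-\beta-\frac23Y$, the left side of \eqref{eq:barrier} is
\[
\chi(\mathcal P-H)+\tfrac23(1-\chi Y-S)-(\vartheta-\tfrac23)(\tfrac12+S).
\]
The middle term is non-negative, continuous in $(\chi,\beta)$, and equal to $\frac13$ at $\chi=0$. It is therefore enough to bound $\mathcal P-H$ below by a positive constant, and then take $\vartheta$ close to $\frac23$.

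First let $\eps=0$. For $b\geq7$ we have $\mathcal P-H\geq\frac57-\frac23$. For $b\leq7$ put $y=1-b/7$, so that $\beta=\frac67y^2$ and $7\mathcal P=(1-2y^3)(5-2y-2y^2)$. If $\beta\leq\frac16$, then $y<0.45$ and
\[
7(\mathcal P-H)=\tfrac13-2y+8y^2-10y^3+4y^4+4y^5\geq\tfrac13-2y+\tfrac72y^2\geq\tfrac1{21}.
\]
If $\beta\geq\frac16$, then $0.44<y\leq1$. Using $4\sqrt7-2>8.58$,
\begin{align*}
7(\mathcal P-H)&=-2+(4\sqrt7-2)y-4y^2-10y^3+4y^4+4y^5\\
&\geq(y-0.8)^2(4y^3+10.4y^2+4.08y-4.128)+0.64192-0.636y>0.005,
\end{align*}
because the cubic is increasing and is positive at $y=0.44$. So $\mathcal P-H\geq m:=1/1400$ when $\eps=0$.

For $\eps>0$ write $\mathcal P=(p-1)(1-\frac p{b+\eps})+\frac{(1-p)p\,\eps}{b(b+\eps)}$. The last term is non-negative if $p\leq1$. If $p>1$, then $b\geq1$ and that term is at least $-2\eps$. Thus $\eps=m/4$ gives $\mathcal P-H\geq m/2$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:heavy}.} We may take $\theta=\frac23$. With $\eps,\vartheta$ from Lemma \ref{lem:barrier}, assume \eqref{eq:B} with $\Lambda=\frac32\vartheta>1$. Fix $b_0$ as in \S\ref{sec:layer}, and so small that $24b_0\leq\Pi(\eps)$. Write $a_0=a(0)$ and $D=t\frac{\textnormal d}{\textnormal dt}$. By Lemma \ref{lem:cont} it suffices to show that $t|\dot\xi|\leq|\xi|$ and $\sigma\geq-a/2$.

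\smallskip\noindent
{\bf Step 1}. We compute $Dq$ at a time when $q=0$. Normalize $\xi=\w$ at that time. Then $\zeta=(1-\frac p2)\w-\frac p2\w'$ for a unit vector $\w'$. With $\chi:=\frac12(1+\langle\w,\w'\rangle)\in[0,1]$,
\[
\langle\zeta,\w\rangle=1-p\chi,\qquad|\zeta|^2=1-(1+\ell)p\chi,\qquad\langle\zeta,\w'\rangle=(1+\ell)\chi-1.
\]
Since $D\xi=\zeta$, we have $Dq=(\langle\zeta,\w\rangle-1)D\ell+(1+\ell)|\zeta|^2-2\ell\langle\zeta,\w\rangle+p\langle D\zeta,\w'\rangle$. Substituting $D\zeta=(1-b)\zeta+t^2R\w$ gives
\begin{equation}\label{eq:contact}
\frac{Dq}p=(1-\chi)b+\chi\big[\ell(1-\ell-b)-D\ell\big]+t^2\langle R\w,\w'\rangle.
\end{equation}

\smallskip\noindent
{\bf Step 2}. The total impulse in the initial layer is bounded independently of the amplitude:
\begin{equation}\label{eq:impulse}
\int_0^{T_0}\|R\|\rd t\leq C_1a_0.
\end{equation}
It is enough to show that $\int_0^{T_0}|\phi'(r)||V|\rd t\leq C\phi(r_0)$ for each $\y$. While $t|W|\leq4r_0$, \eqref{eq:almost} and \eqref{eq:ray} give $|\phi'(r)|\leq4\phi(r_0)/r_0$ and $|V|\leq|W|+Cb^{1/4}r_0/t$. By \eqref{eq:b}, these times contribute at most $C\phi(r_0)$. At later times, \eqref{eq:ray} gives $|Z-tW|\leq\frac38t|W|$ and $|V-W|\leq\frac18|W|$. Then $|V|\leq2\dot r$, and these times contribute at most $2\phi(r_0/2)\leq4\phi(r_0)$.

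\smallskip\noindent
{\bf Step 3}. In the initial layer the ball shrinks. We take $\ell=tl$, where
\[
\dot l=-l^2-al-\|R\|-a^2,\qquad l(0)=\frac1{t_0}:=(\kappa-1)a_0.
\]
As long as $l\geq0$ we have $l\leq1/(t+t_0)$, and so $\ell<1$. For $t\leq\min\{t_0,T_0\}$ and large $\kappa$, \eqref{eq:almost} and \eqref{eq:impulse} give
\[
\frac1{t+t_0}-l\leq\int_0^t\big(al+\|R\|+a^2\big)\rd s\leq(C_1+6)a_0\leq\frac1{4t_0}.
\]
So $l\geq1/(4t_0)$ for these times. For $t_0\leq t\leq T_0$ we have $D\ell\geq\ell(1-\ell)-3b_0$, which is at least $3b_0$ when $\frac14\leq\ell\leq1-24b_0$. Hence $\ell\geq\frac14$ there, and $\ell\geq1-24b_0$ once $t\geq t_0e^{1/(4b_0)}$. If $T_0<T$, then $b_0=b(T_0)\leq2a_0T_0$, that is, $T_0\geq\frac12b_0(\kappa-1)t_0$. We fix $\kappa$ so large that in this case $p(T_0)\leq24b_0$.

The threshold \eqref{eq:kappa} gives $\sigma(0)>l(0)$, so $q>0$ for small $t>0$. At a first zero of $q$, \eqref{eq:contact} and \eqref{eq:R} would give
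\[
Dq/p\geq(1-\chi)(b-t^2\|R\|)+\chi b^2>0,
\]
which is impossible. By \eqref{eq:ball}, $t|\dot\xi|\leq|\xi|$ and $\sigma\geq0$ on $[0,T_0]$.

\smallskip\noindent
{\bf Step 4}. If $T_0<T$, we switch at $T_0$ to $p=\Pi(b+\eps)\geq24b_0$. The new ball contains the old one, so $q(T_0)>0$. By \eqref{eq:trace}, $D\ell=-\beta(b-t^2\trace R)$, and \eqref{eq:contact} becomes
\[
\frac{Dq}p=b\big[1-\chi(1-\beta-\mathcal P)\big]+t^2\trace(BR),\qquad B:=\w\otimes\w'-\chi\beta\,\II.
\]
In a plane containing $\w$ and $\w'$, the matrix $\w\otimes\w'$ is the average of a reflection and of a rotation by an angle $\alpha$ with $\cos\alpha=2\chi-1$. Therefore $\|B\|\leq\frac12+|\frac12e^{i\alpha}-\chi\beta|=\frac12+S$. By \eqref{eq:R} and Lemma \ref{lem:barrier}, $Dq>0$ at any zero of $q$. So $q$ stays positive, and \eqref{eq:ball} gives $t|\dot\xi|\leq|\xi|$ and $t\sigma\geq1-\Pi(b+\eps)\geq-b/2$. \hfill$\square$

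\section{Finite-time breakdown}\label{sec:break}
As in \cite{CT2026}, we detect breakdown through the degeneration of the flow map. Our data are invariant under the reflections $x_j\mapsto-x_j$, $j\geq2$, and we display only the first two coordinates. The path issued from the origin stays on the $x_1$-axis. Its variation along that axis is a scalar, which satisfies
\begin{equation}\label{eq:scalar}
\ddot\xi+a\dot\xi=R_{11}\xi,\qquad\xi(0)=1,\quad\dot\xi(0)=\partial_1(\bu_0)_1(0).
\end{equation}

It is enough to produce a zero of $\xi$ when $\rho_0$ is a finite sum of point masses. Indeed, $\xi$ changes sign at a zero. Move a small part of the mass to the origin and mollify symmetrically. By Gronwall's lemma the paths \eqref{eq:X}, and with them $a$, $R$ and $\xi$, change little on bounded time intervals. So the flow map of the resulting smooth data degenerates at a point where $\rho_0>0$, and the strong solution cannot be global.

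\subsection{Optimality of the threshold}\label{sec:opt}
\emph{Proof of Theorem \ref{thm:sharp}.}

\smallskip\noindent
{\bf Step 1}. Two departing masses. For $0<\alpha'<\alpha\leq\frac\pi4$ set
\[
\y_\pm=r_0(\cos\alpha,\pm\sin\alpha),\qquad\bd_\pm=(-\sin\alpha',\pm\cos\alpha').
\]
Then $\langle\y_\pm,\bd_\pm\rangle>0>\langle\y_\pm,\bd_\mp\rangle$. Let $f$ be smooth and non-decreasing, with $f=0$ on $(-\infty,\frac12]$ and $f=1$ on $[1,\infty)$. The field
\[
\bv(\x):=\sum_\pm f\Big(\frac{\langle\x,\bd_\pm\rangle}{\langle\y_\pm,\bd_\pm\rangle}\Big)\bd_\pm
\]
vanishes near the origin and satisfies $\nablaS\bv\geq0$ and $\bv(\y_\pm)=\bd_\pm$. By \eqref{eq:F} and \eqref{eq:Fdot}, the impulse of the ray $\y_++s\bd_+$ is
\begin{equation}\label{eq:K}
K:=-\int_0^\infty(\bd_+)_1\,\partial_1\phi(\y_++s\bd_+)\rd s=(\phi(r_0)-\phi_\infty)\sin^2\alpha'-|\Psi(0)|\sin\alpha'\cos\alpha'.
\end{equation}
As $\alpha'\uparrow\alpha$ we have $|\Psi(0)|\uparrow\psi(r_0)$, and the minimum over $\alpha$ of the limiting expression is $-k_{\phi-\phi_\infty}(r_0)$. So we can fix $\alpha$, $\alpha'$ and a number $\lambda$ with
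\[
h(r_0)<\lambda<-K-\phi_\infty.
\]

Take $\rho_0=\frac12(\delta_{\y_+}+\delta_{\y_-})$. Then $h*\rho_0<\lambda$ on a closed ball about the origin. Choose a smooth convex radial function $U$ with bounded Hessian, vanishing near the origin, such that $\lambda+\lamin(\nabla^2U)\geq\sup h$ outside that ball. For every $A>0$ the field
\[
\bu_0=\lambda\x+\nabla U+A\bv
\]
satisfies \eqref{eq:h}, both for $\rho_0$ and for its regularizations.

\smallskip\noindent
{\bf Step 2}. We let $A\to\infty$ on a fixed interval $[0,t_*]$. The vector $Z=X(t,\y_+)-X(t,0)$, with $r=|Z|$, solves
\[
\ddot Z_1=-\phi(r)\dot Z_1,\qquad\ddot Z_2=-\phi(2Z_2)\dot Z_2,\qquad Z(0)=\y_+,\quad\dot Z(0)=A\bd_++O(1).
\]
The coefficients of \eqref{eq:scalar} are $a=\phi(r)$ and $R_{11}=|\phi'(r)|\dot Z_1Z_1/r$. Since $Z_2\geq cAt$, both $\phi(r)$ and $\phi(2Z_2)$ tend to $\phi_\infty$ in $L^1(0,t_*)$. Hence $\dot Z=Ae^{-\phi_\infty t}(\bd_++o(1))$ uniformly. Because $\langle\y_+,\bd_+\rangle>0$, it follows that $|\dot Z|\leq C\dot r$, and so $|R_{11}|\leq C|\phi'(r)|\dot r$. Taking $r$ as the variable of integration, dominated convergence shows that for each $t>0$,
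\[
\int_0^{t_*}|R_{11}|\leq C,\qquad\int_t^{t_*}|R_{11}|\to0,\qquad\int_0^tR_{11}\to K.
\]
Thus $\xi$ and $\dot\xi$ are uniformly bounded, $\int_0^tR_{11}\xi\to K$, and \eqref{eq:scalar} gives
\[
\xi(t)\to1+(\lambda+K)\int_0^te^{-\phi_\infty s}\rd s.
\]
Since $\lambda+K<-\phi_\infty$, the limit is negative at $t=t_*$ if $t_*$ is large. \hfill$\square$

\subsection{Thin tails}
With a thin tail, a cluster can erase the initial expansion at its center and then disperse. A weak late impulse then meets no resistance.

\smallskip\noindent
\emph{Proof of Theorem \ref{thm:thin}.} Let $\gamma=\min\{\theta-1,\frac12\}$ and
\[
\Phi(z):=\int_0^z\phi(|s|)\rd s,\qquad\overline\Phi(z):=\Phi(\infty)\sgn z-\Phi(z).
\]
Then $|\overline\Phi(z)|\leq C_\theta(1+|z|)\phi(|z|)\leq C(1+|z|)^{-\gamma}$. For a small parameter $\eps$ put
\[
T_1=\eps^{-1-2/\gamma},\qquad L=\eps^{-2}T_1,\qquad\mu=\eps L^{-\theta}T_1^{-3}.
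\]
Note that $\mu L^{-\theta}=\eps^Q$, where $Q$ depends only on $\theta$. Fix an integer $N\geq16\,\theta C_\theta(Q+1)$. The constants below are independent of $\eps$.

\smallskip\noindent
{\bf Step 1}. The data. For $k\in\{\pm1,\dots,\pm N\}$ let
\[
m_k=2^{|k|},\qquad\nu_k=\eps k+\Phi(\infty)\sum_jm_j\sgn(k-j).
\]
For large $A$, the contraction principle shows that the equations
\[
A\Phi(z_k^0)+\sum_jm_j\Phi(z_k^0-z_j^0)=\nu_k
\]
have a unique solution with $|z_k^0|\leq1$. Like $\nu_k$, it is odd and increasing in $k$. Take $\y_\pm$, $\bd_\pm$ and $\bv$ from \S\ref{sec:opt} with $r_0=1$, chosen so that the impulse \eqref{eq:K} of the kernel $r^{-\theta}$ is $K<0$. We place the masses $m_k$ at $(0,z_k^0)$ and two masses $\mu$ at $L\y_\pm$, and set
\[
\bu_0(\x)=A\Phi(|\x|)\frac\x{|\x|}+\frac1\eps\bv\Big(\frac\x L\Big).
\]
Then $\lamin(\nablaS\bu_0)\geq A\phi(|\x|)$. Since $\mu\leq L^{-\theta}$, we also have $\phi*\rho_0\leq C\phi(|\x|)$ with $C$ independent of $A$, and the same is true after regularization. So \eqref{eq:kappa} holds for a large $A$, which we now fix.

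\smallskip\noindent
{\bf Step 2}. The distant masses barely disturb the cluster. By the cluster we mean the masses $m_k$, located at $(s_k,z_k)$, together with the path $(s_0,0)$ issued from the origin. Suppose that up to some time the cluster speeds are at most $\eps^{-1/2}$, and the distant velocities are within $\eps^{-1/2}$ of $\bd_\pm/\eps$. Then each distant mass is at distance at least $c(L+t/\eps)$ from all other particles, so $\int\phi(r)|V|\rd t\leq C$ for every pair containing it. Hence the distant velocities equal $\bd_\pm/\eps+O(1)$, and the force which they exert on the cluster has time integral $O(\mu)$. By the maximum principle,
\begin{equation}\label{eq:cluster}
|\dot z_k|\leq C,\qquad|\dot s_k|\leq C\mu,\qquad|s_k|\leq C\mu t.
\end{equation}
These bounds improve the supposed ones, so they hold for all time.

\smallskip\noindent
{\bf Step 3}. The cluster disperses. We claim that
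\begin{equation}\label{eq:release}
|z_k-\eps kt|\leq\tfrac14\eps t\qquad\text{for }t\geq T_1.
\end{equation}
The quantities $\dot z_k+\sum_jm_j\Phi(z_k-z_j)$, initially equal to $\nu_k$, are the constants of motion of the one-dimensional dynamics \cite{CCTT2016,Les2020}. Here they change only through the distant masses and through the offsets $s_k-s_j$, for which we use
\[
\big|\phi(|z|)-\phi\big(\sqrt{z^2+s^2}\big)\big|\leq Cs^2\langle z\rangle^{-2-\theta}.
\]
Up to time $T_1$, and afterwards as long as \eqref{eq:release} holds, \eqref{eq:cluster} bounds the total change by $C\mu+C\mu^2(T_1^3+\eps^{-3})$. Thus
\begin{equation}\label{eq:first}
\dot z_k=\nu_k-\sum_jm_j\Phi(z_k-z_j)+O(\mu).
\end{equation}
The functions $\eps kt$ solve the same system with an error $O((1+\eps t)^{-\gamma})$. Since $\Phi$ is odd and increasing, the system without errors is non-expansive in the norm $(\sum m_kz_k^2)^{1/2}$. Therefore
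\[
|z_k-\eps kt|\leq C\big(1+\mu t+t(\eps t)^{-\gamma}\big)\leq C\eps^2t\qquad\text{for }t\geq T_1.
\]
So \eqref{eq:release} and \eqref{eq:first} persist forever. Let $R^{\rm cl}_{11}$ be the contribution of the cluster to $R_{11}$ in \eqref{eq:scalar}. By \eqref{eq:cluster}, $|R_{11}^{\rm cl}|\leq C\mu^2t\sum_k\langle z_k\rangle^{-2-\theta}$, and we obtain
\begin{equation}\label{eq:late}
\int_{T_1}^\infty a\rd t\leq C\eps,\qquad\int_0^\infty|R_{11}^{\rm cl}|\rd t\leq C\mu^2T_1^2=o(\eps^Q).
\end{equation}

\smallskip\noindent
{\bf Step 4}. Before dispersing, the cluster damps the expansion. Let $t\leq1/\eps$. By \eqref{eq:first} the $z_k$ stay ordered, and hence $\dot z_k=\sum_jm_j\overline\Phi(z_k-z_j)+O(\eps)$. Consider $I_i:=\sum_{k=1}^im_k(1+z_k)$ for $1\leq i\leq N$. In $\dot I_i$ the terms with $1\leq j\leq i$ cancel, and each pair of terms $\pm j$ with $j>i$ has a non-positive sum. What remains is
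\[
\dot I_i\leq\sum_{j,k=1}^im_jm_k\overline\Phi(z_j+z_k)+C\eps\leq4C_\theta\sum_{j=1}^im_j^2(1+z_j)\phi(z_j)+C\eps.
\]
Now $I_i\geq2^{i-j}m_j(1+z_j)$ for $1\leq j\leq i$. Also $\sum_{j\geq1}m_j\phi(z_j)\leq a$, because the offsets are $o(1)$ and each mass has a mirror image. Dividing by $I_i$ and summing over $i$, we find
\[
\frac{\textnormal d}{\textnormal dt}\sum_{i=1}^N\log I_i\leq8C_\theta a+C\eps,\qquad\text{and so}\quad8C_\theta\int_0^ta\geq N\log(1+z_1(t))-C.
\]
If $z_1$ reaches $\eps^{-1/(2\theta)}$ by time $1/\eps$, then $\int_0^\infty a\geq(Q+1)\log\frac1\eps-C$. If it does not, then $a\geq c\,\eps^{1/2}$ on $[0,1/\eps]$. In both cases the weight $\omega(t):=\exp(-\int_t^\infty a)$ satisfies
\begin{equation}\label{eq:damp}
\omega(0)=o(\eps^Q).
\end{equation}

\smallskip\noindent
{\bf Step 5}. The late impulse. In the variable $s=t/(\eps L)$, the distant masses lie at $L\big(\y_\pm+s(\bd_\pm+O(\eps))\big)$ relative to the central path. For each fixed $s>0$, \eqref{eq:late} shows that $\omega\to1$ as $\eps\to0$. Also $L^{1+\theta}|\phi'(Lr)|$ increases to $\theta r^{-1-\theta}$. By dominated convergence, \eqref{eq:late} and \eqref{eq:damp},
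\[
A\omega(0)+\int_0^\infty\omega R_{11}\rd t=2\eps^Q\big(K+o(1)\big).
\]
Fix $\eps$ so small that this number is negative, and call it $-2c_0$. Suppose that $\xi$ has no zero. Then $\sigma=\dot\xi/\xi$ solves $\dot\sigma=-\sigma^2-a\sigma+R_{11}$ for all time, with $\sigma(0)=A$. Hence for large $t$,
\[
\omega\sigma\leq-y,\qquad y(t):=c_0+\int_0^t\omega\sigma^2.
\]
Since $\omega\leq1$, this gives $\dot y\geq y^2$. So $y$ becomes infinite in finite time, a contradiction. \hfill$\square$

\begin{thebibliography}{CCTT2016}

\bibitem[CCT2026]{CCT2026}
J. A. Carrillo, Y.-P. Choi and E. Tadmor, Lagrangian formulation and Eulerian closure in alignment dynamics, arXiv:2604.10253 (2026).

\bibitem[CCTT2016]{CCTT2016}
J. A. Carrillo, Y.-P. Choi, E. Tadmor and C. Tan, Critical thresholds in 1D Euler equations with nonlocal forces, Math. Models Methods Appl. Sci. 26(1) (2016) 185--206.

\bibitem[CT2026]{CT2026}
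Y.-P. Choi and E. Tadmor, Finite-time breakdown of the Euler-alignment system for supercritical initial data, arXiv:2607.08060 (2026).

\bibitem[CS2007]{CS2007}
F. Cucker and S. Smale, Emergent behavior in flocks, IEEE Trans. Automat. Control 52(5) (2007) 852--862.

\bibitem[Gra1998]{Gra1998}
M. Grassin, Global smooth solutions to Euler equations for a perfect gas, Indiana Univ. Math. J. 47 (1998) 1397--1432.

\bibitem[HL2009]{HL2009}
S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker-Smale flocking dynamics and mean-field limit, Commun. Math. Sci. 7(2) (2009) 297--325.

\bibitem[HT2008]{HT2008}
S.-Y. Ha and E. Tadmor, From particle to kinetic and hydrodynamic descriptions of flocking, Kinet. Relat. Models 1(3) (2008) 415--435.

\bibitem[HT2017]{HT2017}
S. He and E. Tadmor, Global regularity of two-dimensional flocking hydrodynamics, C. R. Math. 355 (2017) 795--805.

\bibitem[LS2022]{LS2022}
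D. Lear and R. Shvydkoy, Existence and stability of unidirectional flocks in hydrodynamic Euler alignment systems, Anal. PDE 15(1) (2022) 175--196.

\bibitem[Les2020]{Les2020}
T. M. Leslie, On the Lagrangian trajectories for the one-dimensional Euler alignment model without vacuum velocity, C. R. Math. 358(4) (2020) 421--433.

\bibitem[Min1962]{Min1962}
G. J. Minty, Monotone (nonlinear) operators in Hilbert space, Duke Math. J. 29 (1962) 341--346.

\bibitem[Ser1997]{Ser1997}
D. Serre, Solutions classiques globales des \'equations d'Euler pour un fluide parfait compressible, Ann. Inst. Fourier 47 (1997) 139--153.

\bibitem[Tad2025]{Tad2025}
E. Tadmor, Entropy decrease and emergence of order in collective dynamics, arXiv:2506.17635 (2025).

\bibitem[TT2014]{TT2014}
E. Tadmor and C. Tan, Critical thresholds in flocking hydrodynamics with non-local alignment, Phil. Trans. R. Soc. A 372 (2014) 20130401.

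\bibitem[Tan2021]{Tan2021}
C. Tan, Eulerian dynamics in multi-dimensions with radial symmetry, SIAM J. Math. Anal. 53 (2021); arXiv:2007.15758.

\end{thebibliography}
\end{document}
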